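\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{assum}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Proof of the Convergence of\\ Likelihood Ratio Gradients in Steady State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glynn and Olvera-Cravioto showed that, for a parameterized Markov chain satisfying drift and minorization conditions, the gradient of a steady-state mean exists and is the limit of the means of finite horizon likelihood ratio estimators. We prove this theorem from first principles. One geometric series gives the stationary distribution, a solution of Poisson's equation, and their derivatives. One telescoping sum then gives the exact bias. The proof quotes nothing from the ergodic theory of Markov chains, and assumes neither irreducibility nor aperiodicity. We also give a short derivation of the accompanying functional central limit theorem.
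\end{abstract}

\section{Introduction}

Let $\{\Phi_k:k\ge0\}$ be a Markov chain on a general state space $\X$, with a transition kernel $P(\theta)$ and a stationary distribution $\pi(\theta)$ that depend on $\theta\in\Theta\subseteq\mathbb R^d$. The quantity of interest is the gradient at a point $\theta_0$ of
$$\alpha(\theta)=\pi(\theta)f=\int_\X f(x)\,\pi(\theta,dx).$$
If $P(\theta,x,dy)=p(\theta,x,y)P(\theta_0,x,dy)$, then a simulation at $\theta_0$ provides the sample mean and the likelihood ratio
$$\alpha_n=\frac1n\sum_{k=0}^{n-1}f(\Phi_k),\qquad L_n(\theta)=\prod_{k=1}^n p(\theta,\Phi_{k-1},\Phi_k).$$
The main theorem of Glynn and Olvera-Cravioto \cite[Theorem 2.10]{GO} gives conditions under which $\nabla\alpha(\theta_0)$ exists and
\begin{equation}\label{eq:main}
E_{\theta_0}[\alpha_n\nabla L_n(\theta_0)]\to\nabla\alpha(\theta_0),\qquad n\to\infty.
\end{equation}

Their proof approximates $n(\alpha_n-\alpha(\theta_0))$ by a martingale and uses an ergodic theorem to find its limiting covariance with the martingale $\nabla L_n(\theta_0)$. A separate perturbation argument then identifies this limit as the gradient. Three substantial results are imported along the way: the weighted ergodic theorem for Harris chains \cite[Chapter 14]{MT}, the Lyapunov bound for Poisson's equation \cite[Theorem 2.3]{GM}, and the continuity of $\pi(\theta)$ \cite[Section 4.2]{GM}. The continuous-time version in \cite{WP} follows the same scheme; see also \cite{PSW}. For the existence of the gradient alone, the shortest earlier argument we know is that of Rhee and Glynn \cite[Theorem 2.3]{RG}, which also starts from Harris recurrence and \cite{GM}. The recent unbiased estimators of \cite{WR} build in turn on \cite{RG}.

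Our route is the following; take $d=1$ and write $\partial$ for the derivative at $\theta_0$. We solve Poisson's equation
\begin{equation}\label{eq:poisson}
\hat f_\theta-P(\theta)\hat f_\theta=f-\alpha(\theta)
\end{equation}
for all $\theta$ near $\theta_0$, by formulas in which both $\alpha(\theta)$ and $\hat f_\theta$ are rational expressions in the operator $P(\theta)$. Both are therefore differentiable. Equation \eqref{eq:poisson} and its derivative together say that
$$H_k=\hat f_{\theta_0}(\Phi_k)\,\partial L_k+\partial\hat f(\Phi_k)$$
has conditional mean increment $\partial\alpha-(f(\Phi_k)-\alpha(\theta_0))\,\partial L_k$. Summing over $k$ gives
$$E_{\theta_0}[\alpha_n\,\partial L_n]=\partial\alpha+\frac{E_{\theta_0}[H_0-H_n]}{n},$$
and the numerator is $O(\sqrt n)$ by the Cauchy--Schwarz inequality. Since the gradient already appears in this identity, there is no ergodic limit to compute or to identify. The second martingale and the three imported results are not needed.

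The ingredients have a history. Expressing $\pi$ and $\hat f$ through the powers of a kernel minus its minorant is due to Nummelin \cite{N84,N91}. Contraction of this residual kernel underlies the perturbation theory of Kartashov \cite{K} and the work of Herv\'e and Ledoux \cite{HL}, which are the closest precedents for our two lemmas. Tuning an additive constant in the Lyapunov function is the device of Hairer and Mattingly \cite{HM}. Mixing powers of $P$ to obtain a one-step minorization is standard \cite{MT}; for a direct probabilistic treatment of the $m$-step case see \cite{GLL}. Differentiating Poisson's equation is familiar from the policy gradient theorem \cite{Sutton}; see also \cite{Sch,KT}. What we contribute is the combination of these ideas with the telescoping identity above, which reduces the proof of \eqref{eq:main} to elementary calculations.

Section~\ref{S.Model} gives the assumptions, two lemmas and the main theorem. Section~\ref{S.FCLT} treats the other theorem of \cite{GO}, a functional central limit theorem, which plays no part in the proof of \eqref{eq:main}. The proofs are in Section~\ref{S.Proofs}.

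\section{The model}\label{S.Model}

All sets and functions are measurable. For a measure $\nu$ and a kernel $A$ we write $\nu u=\int u\,d\nu$ and $Au(x)=\int u(y)A(x,dy)$. Given $V:\X\to[1,\infty)$, let $L_V^\infty$ be the Banach space of functions with $|u|_V=\sup_x|u(x)|/V(x)<\infty$. Fix $\epsilon>0$ and let $B_\epsilon=\{\theta\in\Theta:\max_i|\theta_i-\theta_{0,i}|<\epsilon\}$. The following is Assumption 2.4 of \cite{GO} without its irreducibility condition.

\begin{assum}\label{A}
There are a set $K$, a probability measure $\nu$, a function $V:\X\to[1,\infty)$, an integer $m\ge1$, and constants $\delta,b\in(0,\infty)$ and $\lambda\in(0,1)$ such that, for all $\theta\in B_\epsilon$ and $1\le i\le d$:
\begin{enumerate}
\item $P(\theta,x,dy)=p(\theta,x,y)P(\theta_0,x,dy)$, where $p(\cdot,x,y)$ is differentiable at $\theta_0$, with partial derivatives $s_i(x,y)$;
\item $P^m(\theta,x,\cdot)\ge\delta\nu$ for $x\in K$;
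\item $P(\theta)V\le\lambda V+b1_K$;
\item the kernel $P^{(i)}(x,dy)=s_i(x,y)P(\theta_0,x,dy)$ is a bounded operator on $L_V^\infty$, and $h^{-1}(P(\theta_0+he_i)-P(\theta_0))\to P^{(i)}$ in operator norm as $h\to0$, where $e_i$ is the $i$th unit vector;
\item the function $g_{ii}(x)=\int s_i(x,y)^2P(\theta_0,x,dy)$ belongs to $L_V^\infty$;
\item $f\in L^\infty_{\sqrt V}$.
\end{enumerate}
\end{assum}

\begin{remark}\label{R.basic}
With $\kappa=1+b/(1-\lambda)$, induction on (c) gives
\begin{equation}\label{eq:moment}
P^k(\theta)V\le V+b/(1-\lambda)\le\kappa V,\qquad k\ge0.
\end{equation}
Hence $P(\theta)$ is bounded on $L_V^\infty$ and, by Jensen's inequality, on $L^\infty_{\sqrt V}$. The set $K$ is nonempty, since otherwise $1\le P^k(\theta)V\le\lambda^kV$ for all $k$. Taking $x\in K$ in (b) gives $\nu V\le\kappa V(x)/\delta<\infty$.
\end{remark}

Put $t=(1-\lambda)/(2\kappa)\in(0,1)$. For $\theta\in B_\epsilon$ and $P=P(\theta)$, define the kernels
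$$R=(1-t)P+tP^m,\qquad S=I+t\sum_{k=1}^{m-1}P^k,\qquad N(x,dy)=R(x,dy)-t\delta1_K(x)\nu(dy).$$
Then $I-R=(I-P)S$, and $N\ge0$ by (b). The point of the mixture $R$ is that it inherits the minorization from $P^m$ and, because $t$ is small, the drift from $P$.

\begin{lemma}\label{L.series}
Under Assumption~\ref{A}, the series $U=\sum_{k\ge0}N^k=(I-N)^{-1}$ converges in operator norm on both $L_V^\infty$ and $L^\infty_{\sqrt V}$, and the norms of $U$ are bounded uniformly in $\theta\in B_\epsilon$.
\end{lemma}

Everything we need about the long-run behavior of the chain can be read off from $U$.

\begin{lemma}\label{L.poisson}
Under Assumption~\ref{A}, fix $\theta\in B_\epsilon$ and define, for $u\in L_V^\infty$,
\begin{equation}\label{eq:formulas}
\pi u=\frac{\nu Uu}{\nu U1},\qquad \hat u=SU(u-\pi u).
\end{equation}
Then $\pi$ is the unique stationary distribution of $P$, and $\hat u-P\hat u=u-\pi u$.
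\end{lemma}

From now on $E$ denotes expectation for the chain with kernel $P(\theta_0)$ and initial distribution $\mu$.

\begin{theo}\label{T.main}
Under Assumption~\ref{A}, the gradient $\nabla\alpha(\theta_0)$ exists. Moreover, there is a constant $C<\infty$ such that, whenever $\mu V<\infty$,
$$\big|E[\alpha_n\nabla L_n(\theta_0)]-\nabla\alpha(\theta_0)\big|\le\frac{C\,\mu V}{\sqrt n},\qquad n\ge1.$$
In particular, \eqref{eq:main} holds.
\end{theo}

\begin{remark}
Three comments relate this statement to the one in \cite{GO}.

(i) The condition $\mu V<\infty$ holds for every deterministic initial state. It is implicit in \cite{GO}, where square integrability of $\nabla L_n(\theta_0)$ is deduced from $E[V(\Phi_k)]<\infty$, $k\ge0$. Without some condition on $\mu$, the expectation in \eqref{eq:main} need not exist.

(ii) As in the proof in \cite{GO}, differentiability of $\alpha$ means that its partial derivatives exist. If (d) is strengthened to Fr\'echet differentiability of $P(\cdot)$, our proof gives Fr\'echet differentiability of $\alpha$ without change. Assumption~\ref{A} alone does not imply this, even for irreducible chains. Indeed, take $\X=(-1,1)$, $\Theta=(-1,1)^2$, $\theta_0=0$, $P(0,x,\cdot)=\nu$ uniform, $f=\sgn$, and
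$$p(\theta,x,y)=1+\tfrac12\sgn(y)\,1\big(|y|<|\theta_1\theta_2|^{1/2}\big).$$
Then $s_i=0$, the kernel is constant on the axes, and the assumption holds with $K=\X$ and $V=1$. However, $\alpha(\theta)=\frac12|\theta_1\theta_2|^{1/2}$.

(iii) The assumption allows periodic chains, such as the deterministic cycle on $\{0,1\}$ with $K=\{0\}$ and $V(x)=1+x$. The convergence of $P^n$ used in \cite[Lemma 2.7]{GO} fails for these, but the proof below covers them.
\end{remark}

\section{The joint limit theorem}\label{S.FCLT}

The limit laws of the estimators in \cite{GO} are derived from Theorem 3.1 of that paper, which we now recover. Here $P$, $\pi$ and $\hat f$ are taken at $\theta_0$, and a prime denotes transposition. Let
$$\xi(x,y)=\big(\hat f(y)-P\hat f(x),\,s_1(x,y),\dots,s_d(x,y)\big)',\qquad G(x)=\int_\X\xi(x,y)\xi(x,y)'P(x,dy).$$
Applying (d) to the constant function gives $P^{(i)}1=0$, so $G$ is the matrix $(g_{ij})_{0\le i,j\le d}$ of \cite{GO}.

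\begin{theo}\label{T.FCLT}
Under Assumption~\ref{A}, for every initial distribution,
$$n^{-1/2}\Big(\sum_{k=0}^{\lfloor n\cdot\rfloor-1}\big(f(\Phi_k)-\alpha(\theta_0)\big),\ \nabla L_{\lfloor n\cdot\rfloor}(\theta_0)'\Big)'\Rightarrow B,\qquad n\to\infty,$$
in the Skorohod space $D([0,1],\mathbb R^{d+1})$, where $B$ is a mean zero Brownian motion with covariance matrix $\pi G$.
\end{theo}

The proof is the classical martingale approximation (see \cite{GM} and \cite[Section 17.4]{MT}), with Lemma~\ref{L.poisson} in place of Harris theory. It quotes Birkhoff's ergodic theorem and the following form of the martingale invariance principle \cite[Theorem VIII.3.33]{JS}. Let $\xi_k$ be square-integrable vector martingale differences for a filtration $(\mathcal F_k)$, and let $\Sigma$ be a constant matrix. If, for each $\eta>0$, almost surely
\begin{equation}\label{eq:lindeberg}
\frac1n\sum_{k=1}^nE[\xi_k\xi_k'\mid\mathcal F_{k-1}]\to\Sigma,\qquad
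\frac1n\sum_{k=1}^nE\big[|\xi_k|^21(|\xi_k|>\eta\sqrt n)\mid\mathcal F_{k-1}\big]\to0,
\end{equation}
then $n^{-1/2}\sum_{k\le n\cdot}\xi_k$ converges weakly to a mean zero Brownian motion with covariance matrix $\Sigma$.

\section{Proofs}\label{S.Proofs}

We begin with the geometric series. The mass removed from $R$ on $K$ cancels the term $b1_K$ in the drift condition once a suitable constant is added to $V$.

\begin{proof}[Proof of Lemma~\ref{L.series}]
Let $\gamma=\lambda+t\kappa=(1+\lambda)/2$, $c=b/(t\delta)$ and $W=V+c$. By (c) and \eqref{eq:moment}, $NV\le RV\le\gamma V+b1_K$. Also, $cN1=c-b1_K$. Adding these and using $V\ge1$ gives
$$NW\le\gamma V+c\le\rho W,\qquad\text{where }\rho=\frac{\gamma+c}{1+c}<1.$$
By the Cauchy--Schwarz inequality, $N\sqrt W\le(N1\cdot NW)^{1/2}\le\sqrt{\rho W}$. Thus $N$ is a strict contraction for $|\cdot|_W$ and for $|\cdot|_{\sqrt W}$. These norms are equivalent to $|\cdot|_V$ and $|\cdot|_{\sqrt V}$, and none of the constants depends on $\theta$.
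\end{proof}

Next we verify the explicit formulas.

\begin{proof}[Proof of Lemma~\ref{L.poisson}]
The kernel $U$ is nonnegative, and $1\le\nu U1\le\nu UV<\infty$ by Lemma~\ref{L.series} and Remark~\ref{R.basic}. Hence $\pi$ is a probability measure with $\pi V<\infty$. The function $w=U(u-\pi u)$ satisfies $\nu w=0$, so $Nw=Rw$ and
$$u-\pi u=(I-N)w=(I-R)w=(I-P)Sw=(I-P)\hat u.$$
Together with \eqref{eq:moment}, this gives the pointwise limit
\begin{equation}\label{eq:cesaro}
\frac1n\sum_{k=0}^{n-1}P^ku=\pi u+\frac{\hat u-P^n\hat u}{n}\to\pi u.
\end{equation}
Replacing $u$ by $Pu$ changes the left side by $(P^nu-u)/n\to0$, so $\pi P=\pi$. If $\tilde\pi$ is any stationary distribution and $u$ is bounded, integrating \eqref{eq:cesaro} against $\tilde\pi$ gives $\tilde\pi u=\pi u$ by bounded convergence.
\end{proof}

The main theorem follows by differentiating and summing. We write $\mathcal F_k=\sigma(\Phi_0,\dots,\Phi_k)$.

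\begin{proof}[Proof of Theorem~\ref{T.main}]
Fix $i$, let $\theta=\theta_0+he_i$, and let $\partial$ denote the derivative at $h=0$. By (d), $P(\theta)$ is differentiable in the operator norm of $L_V^\infty$. So are $S(\theta)$ and $N(\theta)$, being polynomials in $P(\theta)$ up to a fixed bounded operator. So is $U(\theta)$, since it is uniformly bounded and
$$U(\theta)-U(\theta_0)=U(\theta)\big(N(\theta)-N(\theta_0)\big)U(\theta_0).$$
Formulas \eqref{eq:formulas} with $u=f$ now show that $\partial\alpha\in\mathbb R$ and $\partial\hat f\in L_V^\infty$ exist. In particular, $\nabla\alpha(\theta_0)$ exists. At $\theta_0$, equation \eqref{eq:poisson} and its derivative read
\begin{equation}\label{eq:pair}
P\hat f=\hat f-(f-\alpha),\qquad P^{(i)}\hat f+P\,\partial\hat f=\partial\hat f+\partial\alpha.
\end{equation}

Since $p(\theta_0,\Phi_{k-1},\Phi_k)=1$ a.s., we have $M_n:=\partial L_n=\sum_{k=1}^ns_i(\Phi_{k-1},\Phi_k)$ a.s. Differentiating $P(\theta)1=1$ gives $P^{(i)}1=0$, so $M_n$ is a mean zero martingale. By (f) and Lemma~\ref{L.series}, $\hat f\in L^\infty_{\sqrt V}$. Hence (e) and \eqref{eq:moment} give, with $C$ independent of $n$ and $\mu$,
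\begin{equation}\label{eq:bounds}
E[M_n^2]=\sum_{k=0}^{n-1}E[g_{ii}(\Phi_k)]\le Cn\,\mu V,\qquad E\big[(f^2+\hat f^2+|\partial\hat f|)(\Phi_n)\big]\le C\mu V.
\end{equation}
These bounds make all the terms below integrable.

Let $H_k=\hat f(\Phi_k)M_k+\partial\hat f(\Phi_k)$. By the Markov property and \eqref{eq:pair},
\begin{align*}
E[H_{k+1}\mid\mathcal F_k]&=P\hat f(\Phi_k)\,M_k+\big(P^{(i)}\hat f+P\,\partial\hat f\big)(\Phi_k)\\
&=H_k-(f(\Phi_k)-\alpha)M_k+\partial\alpha.
\end{align*}
For $k<n$, the martingale property gives $E[f(\Phi_k)M_n]=E[(f(\Phi_k)-\alpha)M_k]$, which therefore equals $\partial\alpha+E[H_k-H_{k+1}]$. Averaging over $0\le k<n$, we obtain
$$E[\alpha_nM_n]=\partial\alpha+\frac{E[H_0-H_n]}{n}.$$
Finally, $|E[H_0-H_n]|\le C(2+\sqrt n)\,\mu V$ by \eqref{eq:bounds} and the Cauchy--Schwarz inequality.
\end{proof}

It remains to prove the joint limit theorem.

\begin{proof}[Proof of Theorem~\ref{T.FCLT}]
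By conditioning on $\Phi_0$ and bounded convergence, we may assume that the initial state is deterministic. We first show that
\begin{equation}\label{eq:slln}
\frac1n\sum_{k=0}^{n-1}u(\Phi_k)\to\pi u\quad\text{a.s.},\qquad u\in L_V^\infty.
\end{equation}
If $A$ is a shift-invariant event, then $v(x)=\mathbb P_x(A)$ satisfies $Pv=v$, so $v$ is constant by \eqref{eq:cesaro}. Since $\mathbb P_\pi(A\mid\mathcal F_n)=v(\Phi_n)$, the event $A$ is independent of every $\mathcal F_n$, and hence of itself. The stationary chain is therefore ergodic, and Birkhoff's theorem gives \eqref{eq:slln} under $\mathbb P_\pi$. The event in \eqref{eq:slln} is itself shift-invariant, so it has probability one from every initial state.

The entries of $G$ lie in $L_V^\infty$, because they are bounded by $\operatorname{tr}G\le P(\hat f^2)+\sum_{i=1}^d g_{ii}$. Thus the $\xi_k=\xi(\Phi_{k-1},\Phi_k)$ are square-integrable martingale differences with conditional covariances $G(\Phi_{k-1})$, and \eqref{eq:slln} gives the first condition in \eqref{eq:lindeberg} with $\Sigma=\pi G$. For the second, let
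$$u_a(x)=\int_\X|\xi(x,y)|^21(|\xi(x,y)|>a)\,P(x,dy)\le\operatorname{tr}G(x).$$
By \eqref{eq:slln}, the upper limit of the second average in \eqref{eq:lindeberg} is a.s.\ at most $\pi u_a$ for every positive integer $a$. Moreover, $\pi u_a\to0$ as $a\to\infty$ by dominated convergence. Hence $n^{-1/2}\sum_{k\le n\cdot}\xi_k\Rightarrow B$.

By \eqref{eq:poisson}, the process in the theorem differs from this one only in its first coordinate, where the difference is $n^{-1/2}(\hat f(\Phi_0)-\hat f(\Phi_{\lfloor n\cdot\rfloor}))$. Taking $u=\hat f^2$ in \eqref{eq:slln} shows that $\hat f(\Phi_n)^2/n\to0$ a.s. Therefore $n^{-1/2}\max_{k\le n}|\hat f(\Phi_k)|\to0$ a.s., and the difference vanishes uniformly on $[0,1]$.
\end{proof}

\end{document}
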